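\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
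\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Varadhan's asymptotics for nonlinear and non-symmetric heat flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integrated form of Varadhan's short-time asymptotics is known for strong local symmetric Dirichlet forms, for certain lower-order perturbations of them, and for the nonlinear heat flow on smooth Finsler manifolds. We prove it for every order-preserving, positively homogeneous contraction semigroup on $L^2$ whose generator is asymptotically symmetric in the sense of a Dini condition. The semigroup need not be linear, symmetric, local, or Markovian, and the Dini condition is sharp. In particular, the formula holds for the heat flow on every metric measure space. The main tool is a Harnack inequality in time, with optimal exponent, that needs no geometric hypothesis.
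\end{abstract}

\tableofcontents

\section{Introduction}

Consider a semigroup $\{T_t\}_{t>0}$ that describes the flow of heat on a $\sigma$-finite measure space $(E,\cB,\mu)$, and write $P_t(A,B)=\int_A T_t\bone_B\,d\mu$ for sets of positive finite measure. The integrated form of Varadhan's asymptotics is the statement
\begin{equation}\label{eq:V}
\lim_{t\to0}t\log P_t(A,B)=-\frac{\sd(A,B)^2}{2},
\end{equation}
where $\sd$ is an intrinsic distance read off from the generator. Its pointwise ancestor is due to Varadhan~\cite{V} and was extended to Lipschitz manifolds by Norris~\cite{N}. Ram\'irez~\cite{R}, Hino--Ram\'irez~\cite{HR}, and Ariyoshi--Hino~\cite{AH} established \eqref{eq:V} for all strong local symmetric Dirichlet forms.

Later work has tried to remove either symmetry or linearity. Hino and Matsuura~\cite{HM} added first- and zeroth-order terms to a strong local form and asked how small these must be for \eqref{eq:V} to survive. They gave sufficient conditions on the coefficients. Singular drifts on $\R^d$ are treated in \cite{CFZ,FZ}. Ohta and Suzuki~\cite{OS} proved the first nonlinear case, the heat flow on a smooth Finsler manifold. For metric measure spaces they obtained the upper estimate, under additional hypotheses on the space.

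The aim of this paper is to show that \eqref{eq:V} follows from three properties of a contraction semigroup on $L^2(\mu)$:
\begin{itemize}
\item comparison: $f\le g$ implies $T_tf\le T_tg$;
\item homogeneity: $T_t(cf)=cT_tf$ for $c\ge0$;
\item approximate symmetry of the generator at high frequencies.
\end{itemize}
For a linear generator $\cL$, the third property means that the numerical range of $\lm-\cL$ lies in a sector $|\arg z|\le\vartheta(\lm)$ with
\begin{equation}\label{eq:Dini0}
\int^\infty\vartheta(\lm)\,\frac{d\lm}{\lm}<\infty .
\end{equation}
For a nonlinear generator it is expressed through cyclic monotonicity, and it is automatic for gradient flows of convex functionals. Under these hypotheses we prove \eqref{eq:V}, and also the almost everywhere convergence of $t\log T_t\bone_B$ (Theorem~\ref{th:main}). As a special case, \eqref{eq:V} holds for the heat flow of the Cheeger energy on an arbitrary metric measure space (Theorem~\ref{th:mms}). No curvature bound, doubling property, Poincar\'e inequality, or convexity or smoothness of the tangent norms is required. Condition \eqref{eq:Dini0} cannot be weakened: if the integral diverges and $\vartheta$ is mildly regular, there is a linear Markovian semigroup for which the limit in \eqref{eq:V} does not exist (Theorem~\ref{th:sharp}).

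We now describe the proof. The upper estimate is the Davies--Gaffney argument (see \cite{D}), and the work lies in the lower estimate. In \cite{R,HR,AH,HM} the lower estimate starts from the equation satisfied by $-t\log T_t\bone_B$. That equation comes from the chain rule, which is not available here. We begin instead with an exact inequality. If the numerical range of $-\cL$ lies in the sector of half-angle $\pi/n$, or if $-\cL$ is $n$-cyclically monotone, then $u=T_tf$ formally satisfies
\[
\frac{d}{dt}\int_E u^2\exp\bigl(\pm2(1-2/n)\,t\,\partial_t\log u\bigr)\,d\mu\le0\qquad(f\ge0).
\]
This gives a Harnack inequality in time (Theorem~\ref{th:harnack}). For gradient flows it implies that
\begin{equation}\label{eq:mono}
t\longmapsto t\log\frac{P_t(A,B)}{\sqrt{\mu(A)\mu(B)}}\quad\text{is non-increasing on }(0,\infty),
\end{equation}
so the limit in \eqref{eq:V} exists by monotonicity. In general, \eqref{eq:Dini0} makes the defects of monotonicity summable over dyadic time intervals.

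It remains to show that $\lim_{t\to0}\sqrt{-2t\log T_tf}$ is $1$-Lipschitz in the intrinsic sense. For this we study the functional $H(g,w)=\int_E w^2g^{-1}\cL g\,d\mu$ of two positive functions, and find deformations of the pair $(g,w)$ along which $H$ is controlled. They carry $g=T_tf$, for which $g^{-1}\cL g$ is a time derivative, to an arbitrary test function. These deformations replace both the chain rule and the superposition principle. All computations are made in smooth finite-dimensional approximations.

The Harnack inequality has some relatives. It resembles Hamilton's estimate~\cite{Ha} for bounded solutions, which needs a lower bound on Ricci curvature. For smooth reversible diffusions, \eqref{eq:mono} is closely related to the monotonicity of the rescaled entropic cost; see Conforti--Tamanini~\cite{CT}. For symmetric nonnegative matrices, Sa\u{g}lam~\cite{S} proved a discrete-time counterpart of the case $s>t$ of \eqref{eq:scalar} below.

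Section~2 sets up the framework and states the theorems. The Harnack inequality is proved in Section~3, and the asymptotics in Section~4. Section~5 treats metric measure spaces, sharpness, and further examples.

\section{Framework}

Throughout, $L^2$ is the real space $L^2(E,\cB,\mu)$, with inner product $(\cdot,\cdot)$, norm $\|\cdot\|$, and positive cone $L^2_+$. Let $\cA$ be a possibly nonlinear and multivalued operator on $L^2$, and let $J_\tau=(I+\tau\cA)^{-1}$. The following is always assumed.

\begin{assumption}\label{as:1}
\leavevmode
\begin{itemize}
\item[(A.1)] $\cA$ is maximal monotone and has dense domain.
\item[(A.2)] $J_\tau(cf)=cJ_\tau f$ for $\tau>0$, $c\ge0$, and $f\in L^2$.
\item[(A.3)] $J_\tau f\le J_\tau g$ whenever $\tau>0$ and $f\le g$.
\end{itemize}
\end{assumption}

We recall some facts from \cite[Chapters II--IV]{Br}. The formula $T_tf=\lim_{m\to\infty} J_{t/m}^mf$ defines a strongly continuous semigroup of contractions on $L^2$. By (A.2) and (A.3), it is positively homogeneous and order preserving. For $v\in\Dom(\cA)$, let $\cL v$ be the element of least norm in $-\cA v$. Then $t\mapsto T_tv$ is Lipschitz, stays in $\Dom(\cA)$, and has right derivative $\cL T_tv$. The Yosida approximations $\cL_\tau=(J_\tau-I)/\tau$ are Lipschitz maps. As $\tau\to0$, we have $\cL_\tau v\to\cL v$ for $v\in\Dom(\cA)$, and the flow of $\cL_\tau$ started at any $f\in L^2$ converges to $T_tf$ locally uniformly in $t\ge0$.

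Since $J_\tau f\to f$, the set $\Dom_+=\Dom(\cA)\cap L^2_+$ is dense in $L^2_+$. For $\lm\ge0$, the operator $\cA+\lm$ also satisfies Assumption~\ref{as:1}, and by homogeneity its semigroup is $e^{-\lm t}T_t$.

\begin{defn}
Let $n\ge3$ be an integer. An operator $S$ is \emph{$n$-cyclically monotone} if
\[
\sum_{j=1}^n(a_j,f_j-f_{j+1})\ge0\qquad\text{whenever $a_j\in Sf_j$ and $f_{n+1}=f_1$}.
\]
\end{defn}

The subdifferential of a convex functional has this property for every $n$. For linear operators it is a sector condition. Let $\Sigma_\vartheta=\{z\in\C\mid|\arg z|\le\vartheta\}\cup\{0\}$.

\begin{lemma}[Asplund~\cite{As}]\label{lem:asplund}
A linear operator $S$ on a real Hilbert space is $n$-cyclically monotone if and only if the numerical range of its complexification lies in $\Sigma_{\pi/n}$.
\end{lemma}
\begin{proof}
Write $f_j=\sum_{l=0}^{n-1}z_le^{2\pi\ii jl/n}$. Then
\[
\sum_j(Sf_j,f_j-f_{j+1})=n\sum_{l=1}^{n-1}\re\bigl[(1-e^{-2\pi\ii l/n})(Sz_l,z_l)\bigr],
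\]
and $1-e^{-2\pi\ii l/n}$ has argument $\pi/2-\pi l/n$. This proves sufficiency. For necessity, take $(z_1,z_{n-1})=(z,\bar z)$ and then $(\bar z,z)$, with the other $z_l$ equal to zero.
\end{proof}

We define the intrinsic distance by means of the constant in Davies' method. For $\psi\in L^\infty(\mu)$, put
\[
\Lambda(\psi)=\sup_{v\in\Dom_+\setminus\{0\}}\frac{(\cL v,e^{2\psi}v)}{\|e^\psi v\|^2}\in(-\infty,\infty].
\]
This quantity does not change when a constant is added to $\psi$, and it is lower semicontinuous under bounded a.e.\ convergence. If it is finite, Gronwall's lemma and the density of $\Dom_+$ give
\begin{equation}\label{eq:davies}
\|e^\psi T_tf\|\le e^{\Lambda(\psi)t}\|e^\psi f\|,\qquad f\in L^2_+ .
\end{equation}

\begin{defn}\label{def:d}
Let
\[
\D_0=\Bigl\{\psi\in L^\infty(\mu)\Bigm|\varlimsup_{k\to\infty}k^{-2}\Lambda(k\psi)\le\tfrac12\Bigr\}.
\]
For $A,B\in\cB$ of positive measure, set
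\[
\sd(A,B)=\sup_{\psi\in\D_0}\Bigl\{\essinf_A\psi-\esssup_B\psi\Bigr\}\in[0,\infty].
\]
Let $\sd_B\colon E\to[0,\infty]$ be the least upper bound, in the a.e.\ order, of the functions $\psi\in\D_0$ with $\psi\le0$ a.e.\ on $B$.
\end{defn}

Theorem~\ref{th:mms} and Example~\ref{ex:jump} identify $\D_0$ in concrete cases. Note that $\sd(A,B)$ and $\sd(B,A)$ may differ.

\begin{theorem}[Harnack inequality]\label{th:harnack}
Suppose that $\cA$ is $n$-cyclically monotone, and let $\beta=n/(n-2)$. If this holds for every $n$, one may take $\beta=1$. Let $f\in L^2_+$, let $s,t>0$ be distinct, and put $\gamma=\min\{s/t,t/s\}^\beta$. Then there is $h\in L^2_+$ with $\|h\|\le\|f\|$ and
\begin{equation}\label{eq:harnack}
T_tf\le(T_sf)^\gamma\,h^{1-\gamma}\quad\text{a.e.}
\end{equation}
In particular, for $f,g\in L^2_+$ of norm one,
\begin{equation}\label{eq:scalar}
(g,T_tf)\le(g,T_sf)^\gamma .
\end{equation}
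\end{theorem}

The exponent $\beta$ is optimal for every $n$; see Example~\ref{ex:stable}. Our main result is the following.

\begin{theorem}[Varadhan's asymptotics]\label{th:main}
Suppose the following condition.
\begin{itemize}
\item[\rm(B)] There are $\lm_0\ge1$ and a non-decreasing function $\nu\colon[\lm_0,\infty)\to\{3,4,\dots\}$ such that $\cA+\lm$ is $\nu(\lm)$-cyclically monotone for each $\lm\ge\lm_0$, and
\begin{equation}\label{eq:Dini}
\int_{\lm_0}^\infty\frac{d\lm}{\lm\,\nu(\lm)}<\infty .
\end{equation}
\end{itemize}
Let $f,g\in L^2_+\setminus\{0\}$, $A=\{g>0\}$, and $B=\{f>0\}$. Then $T_tf(x)$ has a version that is continuous in $t>0$, and
\begin{align}
\lim_{t\to0}t\log T_tf(x)&=-\frac{\sd_B(x)^2}{2}\quad\text{for a.e.\ }x,\label{eq:ae}\\
\lim_{t\to0}t\log(g,T_tf)&=-\frac{\sd(A,B)^2}{2}.\label{eq:int}
\end{align}
Moreover, $\sd(A,B)=\essinf_A\sd_B$, and $\{T_tf>0\}=\{\sd_B<\infty\}$ up to a null set for every $t>0$.
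\end{theorem}

By a \emph{metric measure space} we mean a complete separable metric space $(E,\dist)$ with a Borel measure $\mu$ that is finite on bounded sets. Let $W^{1,2}$ be its Sobolev space and $|Df|$ the minimal weak upper gradient. The Cheeger energy is $\cE(f)=\frac12\int_E|Df|^2\,d\mu$, with $\cE=\infty$ off $W^{1,2}$; see \cite{AGS}. We call the semigroup of $\cA=\frac12\partial\cE$ the \emph{heat flow}, so that $\cL=\frac12\Delta$ on $\R^d$. It is nonlinear in general. We write $\psi\in W^{1,2}_\loc$ if $\zeta\psi\in W^{1,2}$ for every Lipschitz function $\zeta$ with bounded support.

\begin{theorem}\label{th:mms}
On every metric measure space, the heat flow satisfies Theorem~\ref{th:harnack} with $\beta=1$ and the conclusions of Theorem~\ref{th:main}, and
\begin{equation}\label{eq:D0}
\D_0=\{\psi\in W^{1,2}_\loc\cap L^\infty(\mu)\mid|D\psi|\le1\text{ a.e.}\}.
\end{equation}
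Suppose in addition that $\mu$ has full support and that every $\psi\in W^{1,2}$ with $|D\psi|\le1$ has a $1$-Lipschitz version (the Sobolev-to-Lipschitz property). Then $\sd_B=\dist(\cdot,B)$ and $\sd(A,B)=\dist(A,B)$ for all nonempty open sets $A$ and $B$.
\end{theorem}

The last theorem shows that \eqref{eq:Dini} is the right integral test.

\begin{theorem}\label{th:sharp}
Let $\nu\colon[1,\infty)\to\{3,4,\dots\}$ be non-decreasing, with $\int_1^\infty d\lm/(\lm\nu(\lm))=\infty$. Assume that, for some $C\ge1$,
\begin{equation}\label{eq:reg}
\nu(\lm)\le C(\lm/\lm')^{1/4}\nu(\lm'),\qquad1\le\lm'\le\lm .
\end{equation}
Then there are a linear Markovian semigroup satisfying Assumption~\ref{as:1} and sets $A,B$ of positive finite measure such that $\cA+\lm$ is $\nu(\lm)$-cyclically monotone for every $\lm\ge1$, and
\[
\varliminf_{t\to0}t\log P_t(A,B)\le-\frac12,\qquad\varlimsup_{t\to0}t\log P_t(A,B)\ge-\frac14 .
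\]
\end{theorem}

\begin{rem}\label{rem:linear}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\cE$ be a nonnegative closed sectorial bilinear form with a positivity-preserving semigroup, and write $\cE_\lm(f)=\cE(f,f)+\lm\|f\|^2$. By Lemma~\ref{lem:asplund}, (B) holds if
\[
|\cE(f,g)-\cE(g,f)|\le\eps(\lm)\{\cE_\lm(f)+\cE_\lm(g)\}
\]
for a positive non-increasing function $\eps$ with $\int^\infty\eps(\lm)\,d\lm/\lm<\infty$. Thus $\eps(\lm)=(\log\lm)^{-p}$ suffices when $p>1$. By Theorem~\ref{th:sharp}, it does not suffice when $p=1$. Forms that are only bounded below reduce to this case on multiplying $T_t$ by $e^{-ct}$.
\item[(ii)] Condition (B) is sharp as a hypothesis on $\nu$, but it is not necessary for an individual semigroup. The conditions of \cite{HM} exploit the first-order structure of the perturbation, and we do not claim that they imply (B).
\end{enumerate}
\end{rem}

\section{Proof of Theorem~\ref{th:harnack}}

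\subsection{Reduction to finite dimensions}

Let $\{E_i\}_{i\in I}$ be a finite family of disjoint sets with $\mu_i=\mu(E_i)\in(0,\infty)$. We identify $\R^I$ with the span of the functions $\bone_{E_i}$ in $L^2$. Vectors in $(0,\infty)^I$ are called \emph{positive}, and operations on vectors are understood componentwise. A \emph{finite model} of $\cA$ is a smooth map $F\colon(0,\infty)^I\to\R^I$ with the following properties.
\begin{itemize}
\item[(M.1)] $F(cg)=cF(g)$ for $c>0$, and solutions of $u'=F(u)$ exist and stay positive for all $t\ge0$.
\item[(M.2)] The off-diagonal entries of the Jacobian matrix $F'(g)$ are nonnegative.
\item[(M.3)] If $\lm\ge0$ and $\cA+\lm$ is $n$-cyclically monotone, then the numerical range of $\lm-F'(g)$, for the $L^2$ inner product, lies in $\Sigma_{\pi/n}$.
\end{itemize}

\begin{lemma}\label{lem:model}
Let $f\in L^2_+$ and $v\in\Dom_+$. There are finite models $F_l$, positive solutions $u_l$ of $u_l'=F_l(u_l)$, and positive vectors $v_l$ such that, in $L^2$,
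\[
u_l(t)\to T_tf\ \text{ locally uniformly in }t\ge0,\qquad v_l\to v,\qquad F_l(v_l)\to\cL v .
\]
\end{lemma}
\begin{proof}
We approximate in three steps and then take a diagonal sequence. Let $(n,\lm)$ be any pair as in (M.3).

First replace $\cL$ by $\cL_\tau$. This map is Lipschitz and positively homogeneous, and $\cL_\tau+I/\tau$ preserves order. To see that $\lm-\cL_\tau$ is $n$-cyclically monotone, put $y_j=J_\tau f_j$ and $a_j=-\cL_\tau f_j\in\cA y_j$, so that $f_j=y_j+\tau a_j$. Since $J_\tau$ is a contraction,
\begin{align*}
\sum_j(a_j+\lm f_j,f_j-f_{j+1})
&=\sum_j\Bigl\{(a_j,y_j-y_{j+1})+\frac\tau2\|a_j-a_{j+1}\|^2+\frac\lm2\|f_j-f_{j+1}\|^2\Bigr\}\\
&\ge\sum_j(a_j+\lm y_j,y_j-y_{j+1})\ge0 .
\end{align*}

Next let $\Pi$ be the orthogonal projection onto $\R^I$, and consider $G=\Pi\cL_\tau$ on $\R^I$. As $\Pi$ is self-adjoint and preserves order, $G$ has all the properties just listed. We can choose the families $\{E_i\}$ so that $\Pi$ tends strongly to the identity on a closed separable subspace containing $v$, $\cL_\tau v$, and the trajectory of $\cL_\tau$ from $f$. Then $G(\Pi v)\to\cL_\tau v$. By Gronwall's lemma, the trajectories of $G$ from $\Pi f$ converge as well.

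Finally, let $z=(z_i)_{i\in I}$ have independent components with a common smooth density supported in $[-\delta,\delta]$, and set
\[
F(g)=\mathbb E\bigl[e^zG(e^zg)\bigr]\big/\mathbb E[e^{2z_i}],\qquad g\in\R^I .
\]
The substitution $z\mapsto z-\log g$ shows that $F$ is smooth on $(0,\infty)^I$. The linear operation $G\mapsto F$ fixes the identity map. It preserves homogeneity, order preservation, and $n$-cyclic monotonicity. Hence $F+I/\tau$ preserves order, which gives (M.2) and $F(g)\ge-g/\tau$ for $g\ge0$. Since $F$ is Lipschitz, (M.1) follows. Apply the $n$-cyclic monotonicity of $\lm-F$ to the points $g+\eps y_j$, divide by $\eps^2$, and let $\eps\to0$. This shows that $\lm-F'(g)$ is $n$-cyclically monotone, and Lemma~\ref{lem:asplund} gives (M.3).

As $\delta\to0$, the maps $F$ are uniformly Lipschitz and converge to $G$ locally uniformly. It therefore suffices to use the positive vectors $\Pi f+\delta$ and $\Pi v+\delta$.
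\end{proof}

Fix a finite model, and put $V(g)=F(g)/g$. For positive vectors $g$ and $w$ we use the notation
\begin{equation}\label{eq:notation}
L=F'(g),\qquad\chi=\log(w/g),\qquad\Delta_{ij}=\chi_i-\chi_j,\qquad M_{ij}=\mu_iL_{ij}w_iw_j .
\end{equation}
Thus $\mu_iw_i^2L_{ij}g_j/g_i=M_{ij}e^{\Delta_{ij}}$. Euler's identity $F(g)=Lg$ gives
\begin{equation}\label{eq:H}
H(g,w):=\sum_i\mu_iw_i^2V_i(g)=\sum_{i,j}M_{ij}e^{\Delta_{ij}} .
\end{equation}
Suppose that $g$ and $w$ depend on a parameter, with $\dot g=\sigma g$ and $\dot w=\omega w/2$. Then
\begin{align}
\dot V_i&=\sum_jL_{ij}\frac{g_j}{g_i}(\sigma_j-\sigma_i),\label{eq:Vdot}\\
\dot H&=-\sum_{i,j}M_{ij}e^{\Delta_{ij}}(\sigma_i-\sigma_j-\omega_i).\label{eq:Hdot}
\end{align}

Call a real matrix $M$ \emph{$n$-admissible} if $M_{ij}\ge0$ for $i\ne j$ and $-\sum_{i,j}M_{ij}z_i\bar z_j\in\Sigma_{\pi/n}$ for all $z\in\C^I$. Let $M^\lm$ be the matrix in \eqref{eq:notation} with $L$ replaced by $L-\lm$. By (M.2) and (M.3), $M^\lm$ is $n$-admissible whenever $\cA+\lm$ is $n$-cyclically monotone. Formulas \eqref{eq:H} and \eqref{eq:Hdot} remain valid with $(H,M)$ replaced by $(H-\lm\|w\|^2,M^\lm)$.

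\subsection{Preliminary estimates}

The sector condition controls oscillating exponentials, whereas we need to control real ones. The next lemma connects the two. For $0<a<2$, define the bounded function
\[
m_a(y)=\frac4\pi\int_0^\infty\frac{p^{1-a}\sin(py-\pi a/2)}{(1+p^2)^2}\,dp,\qquad y\in\R .
\]

\begin{lemma}\label{lem:minorant}
We have $m_a(y)\le(y-a)e^y$ for all $y\in\R$, with equality for $y\le0$.
\end{lemma}
\begin{proof}
Let $\varphi(z)=4e^{yz}z^{1-a}(z^2-1)^{-2}$ in the right half-plane. Expand $(z^2-1)^{-2}$ in powers of $z^{-2}$ and invert the Laplace transform term by term. This gives
\[
\frac1{2\pi\ii}\int_{\re z=2}\varphi(z)\,dz=4\sum_{j=0}^\infty(j+1)\frac{(y\vee0)^{2j+2+a}}{\Gamma(2j+3+a)} ,
\]
which is nonnegative and vanishes for $y\le0$. Now move the line of integration to the imaginary axis. This is allowed because $\varphi(z)=O(|z|^{-3-a})$ at infinity in the strip, and $\varphi(z)=O(|z|^{1-a})$ at $0$. The residue at $z=1$ is $(y-a)e^y$, and the imaginary axis contributes $-m_a(y)$.
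\end{proof}

\begin{lemma}\label{lem:key}
Let $M$ be $n$-admissible, let $2/n\le a\le2-2/n$, and let $\Delta_{ij}=\chi_i-\chi_j$ for some $\chi\in\R^I$. Then
\[
\sum_{i,j}M_{ij}(\Delta_{ij}-a)e^{\Delta_{ij}}\ge\sum_{i,j}M_{ij}\,m_a(\Delta_{ij})\ge0 .
\]
\end{lemma}
\begin{proof}
The first inequality holds term by term by Lemma~\ref{lem:minorant}, with equality on the diagonal. For the second, fix $p>0$ and write $\sum M_{ij}e^{\ii p\Delta_{ij}}=-re^{\ii\phi}$ with $r\ge0$ and $|\phi|\le\pi/n$. Then
\[
\sum_{i,j}M_{ij}\sin(p\Delta_{ij}-\pi a/2)=r\sin(\pi a/2-\phi)\ge0,
\]
because $\pi/n\le\pi a/2\le\pi-\pi/n$. Now integrate in $p$.
\end{proof}

\subsection{A monotone quantity}

\begin{proof}[Proof of Theorem~\ref{th:harnack}]
Let $u$ be a positive solution in a finite model, so that $V=V(u)=(\log u)'$. For $\kappa=\pm(1-2/n)$, define
\[
w(r)=u(r)\exp\bigl(\kappa rV(r)\bigr),\qquad r\ge0 .
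\]
Use \eqref{eq:notation} with $g=u$, so that $\chi=\kappa rV$. By \eqref{eq:Vdot} with $\sigma=V$,
\[
(\log w_i)'=(1+\kappa)V_i+\kappa rV_i'=\sum_jL_{ij}\frac{u_j}{u_i}(1+\kappa-\Delta_{ij}).
\]
Lemma~\ref{lem:key} with $a=1+\kappa$ now gives
\[
\frac12\frac d{dr}\|w\|^2=-\sum_{i,j}M_{ij}(\Delta_{ij}-1-\kappa)e^{\Delta_{ij}}\le0 .
\]
Hence $\|w(r)\|\le\|u(0)\|$ for all $r$.

Take $\kappa>0$ if $s<t$, and $\kappa<0$ if $s>t$. In both cases $\gamma=(s/t)^{1/\kappa}$. Since $(r^{1/\kappa}\log u)'=(r^{1/\kappa})'\log w$,
\[
\log h:=\frac{\log u(t)-\gamma\log u(s)}{1-\gamma}
=\frac1{t^{1/\kappa}-s^{1/\kappa}}\int_s^t\log w(r)\,d(r^{1/\kappa}).
\]
The right-hand side is an average of $\log w(r)$. By Jensen's inequality, $h^2$ is at most the same average of $w(r)^2$, so $\|h\|\le\|u(0)\|$. This is \eqref{eq:harnack} in the finite model.

Apply this to the solutions $u_l$ of Lemma~\ref{lem:model}, and call the resulting functions $h_l$. Pass to a subsequence along which $u_l(s)$ and $u_l(t)$ converge a.e. By Fatou's lemma, $h=\varliminf_l h_l$ has the required properties. The same argument lets $n\to\infty$ and gives the case $\beta=1$. Finally, H\"older's inequality turns \eqref{eq:harnack} into $(g,T_tf)\le(g,T_sf)^\gamma(g,h)^{1-\gamma}$, which implies \eqref{eq:scalar}.
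\end{proof}

\begin{rem}
If $\cA$ is linear with numerical range in $\Sigma_\vartheta$ for some $0<\vartheta<\pi/2$, the theorem holds with $\beta=\pi/(\pi-2\vartheta)$. Indeed, $-(\cL_\tau z,z)=(\cA J_\tau z,J_\tau z)+\tau\|\cL_\tau z\|^2\in\Sigma_\vartheta$. Hence the proof applies to the matrices $\Pi\cL_\tau$, with the real number $n=\pi/\vartheta$. After a shift, this covers every form that satisfies the standing assumptions (A.1) and (A.2) of \cite{HM}.
\end{rem}

\section{Proof of Theorem~\ref{th:main}}

In this section we assume (B), fix $f\in L^2_+\setminus\{0\}$, and write $B=\{f>0\}$ and $U_t=-t\log T_tf$.

\subsection{Existence of the limit}

Apply Theorem~\ref{th:harnack} to $S_t=e^{-\lm_0t}T_t$, with both orders of $s$ and $t$. First, the set $Z=\{T_tf=0\}$ does not depend on $t>0$, up to null sets. Second, the inequality of arithmetic and geometric means gives $\|(S_tf-S_sf)^+\|\le(1-\gamma)\|f\|$. So $t\mapsto T_tf$ is locally Lipschitz from $(0,\infty)$ to $L^2$, and is the integral of its derivative. By Fubini's theorem, it has a version that is continuous in $t$ for a.e.\ $x$. We use this version.

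\begin{prop}\label{prop:exist}
The limit $U=\lim_{t\to0}U_t\in[0,\infty]$ exists a.e. It vanishes a.e.\ on $B$, and $\{U=\infty\}=Z$ up to a null set.
\end{prop}
\begin{proof}
On $Z$ we have $U_t=\infty$, so we work on $E\setminus Z$. Fix $t_0=2^{-j_0}\le1/\lm_0$. For $j\ge j_0$, let $\beta_j=\nu(2^j)/(\nu(2^j)-2)\in(1,3]$.

Let $2^{-j-1}\le s<t\le2^{-j}$. Apply Theorem~\ref{th:harnack} to $\cA+2^j$, take logarithms, and multiply by $t$. Using $\log h\le h$, we get
\begin{align*}
(s/t)^{\beta_j-1}U_s&\le U_t+2^jt^2\bigl(1-(s/t)^{\beta_j+1}\bigr)+t\bigl(1-(s/t)^{\beta_j}\bigr)h\\
&\le U_t+(t-s)(4+3h),
\end{align*}
where $\|h\|\le\|f\|$. Put $\beta(r)=\beta_j$ for $2^{-j-1}<r\le2^{-j}$, and
\[
b(t)=\exp\int_0^t(\beta(r)-1)\frac{dr}r,\qquad0<t\le t_0 .
\]
By \eqref{eq:Dini}, $\sum_j(\beta_j-1)<\infty$. So $b$ is finite and $b(0+)=1$. With $C=4b(t_0)$ and $W_t=b(t)U_t+Ct$, the last inequality yields
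\[
\|(W_s-W_t)^+\bone_{E\setminus Z}\|\le C(t-s)\|f\| .
\]
By the triangle inequality, this holds for all $0<s<t\le t_0$.

On $E\setminus Z$, let $N_t$ be the supremum of $\sum_i(W_{t_i}-W_{t_{i+1}})^+$ over all finite increasing sequences of rationals in $(0,t]$. These sums increase when points are added, so monotone convergence gives $\|N_t\|\le Ct\|f\|$. Hence $N_t\downarrow0$ a.e.\ as $t\downarrow0$. For rationals $s<t$ we have $W_s\le W_t+N_t$. Therefore $W_t$ converges a.e.\ in $[-\infty,\infty)$ as $t\to0$ along the rationals. By continuity it converges along the reals, and so does $U_t$.

Finally, $U\ge0$ because $U_t\ge-tT_tf$, and $U=0$ on $B$ because $T_tf\to f$ in $L^2$.
\end{proof}

\subsection{Two comparison inequalities}

In this subsection we work in a finite model. None of the constants depends on the model. For orientation, note that for $\cL=\frac12\Delta$ on $\R^d$ one has
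\[
H(we^{-\chi},w)=\frac12\int w^2|\nabla\chi|^2\,dx-\frac12\int|\nabla w|^2\,dx .
\]
Our first inequality is a substitute for the quadratic dependence of this expression on $\chi$. The second is a substitute for the chain rule.

For $k\ge\lm_0$ and $q\ge1$, define
\[
\eta_k(q)=q^{-2}\exp\Bigl(2\int_k^{kq}\frac{d\lm}{\lm\nu(\lm)}\Bigr),\qquad
Q_k=\exp\Bigl(2\int_k^\infty\frac{d\lm}{\lm\nu(\lm)}\Bigr).
\]
Then $q^2\eta_k(q)\uparrow Q_k$ as $q\to\infty$, and $Q_k\to1$ as $k\to\infty$.

\begin{lemma}\label{lem:scale}
For $k\ge\lm_0$, $P\ge1$, $\phi\in\R^I$, and positive $w$,
\[
H(we^{-\phi},w)\le\eta_k(P)\,H(we^{-P\phi},w)+2kQ_k\|w\|^2 .
\]
\end{lemma}
\begin{proof}
Let $G(q)=H(we^{-q\phi},w)$. Here $\chi=q\phi$, and \eqref{eq:Hdot} with $\sigma=-\phi$ and $\omega=0$ gives $qG'(q)=\sum M_{ij}\Delta_{ij}e^{\Delta_{ij}}$. Apply Lemma~\ref{lem:key} to $M^{kq}$ with $a(q)=2-2/\nu(kq)$. We obtain
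\[
qG'(q)\ge a(q)\bigl(G(q)-kq\|w\|^2\bigr).
\]
Since $q\eta_k'=-a\eta_k$ a.e., it follows that $(\eta_kG)'\ge-2k\eta_k\|w\|^2\ge-2kQ_kq^{-2}\|w\|^2$. Integrate over $[1,P]$.
\end{proof}

The second inequality rests on a version of Lemma~\ref{lem:key} in which the identity function is replaced by a function with slowly varying derivative.

\begin{lemma}\label{lem:local}
Let $1<a<2-2/n$. There is $\delta=\delta(a,n)>0$ with the following property. Let $M$ be $n$-admissible and $\chi\in\R^I$. Let $\xi$ be a $C^2$ function on an interval containing all $\chi_i$, with $\xi'>0$ and $|\xi''|\le\delta\xi'$. Put $\sigma=\xi+\frac a2\xi'$. Then
\begin{equation}\label{eq:local}
\sum_{i,j}M_{ij}e^{\Delta_{ij}}\bigl\{\sigma(\chi_i)-\sigma(\chi_j)-a\xi'(\chi_i)\bigr\}\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\alpha=2-2/n$, write $a=(1-c)\alpha+c$ with $0<c<1$, and put $m=(1-c)m_\alpha-c$. The function $m$ is bounded, and $m(0)=-a$. By Lemma~\ref{lem:minorant}, there is $c'>0$ such that
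\begin{equation}\label{eq:gap}
(y-a)e^y-m(y)\ge c\{(y-1)e^y+1\}\ge c'(y^2\wedge1),\qquad y\in\R .
\end{equation}
The matrix $\tilde M_{ij}=M_{ij}\sqrt{\xi'(\chi_i)\xi'(\chi_j)}$ is $n$-admissible. In particular $\sum\tilde M_{ij}\le0$, so Lemma~\ref{lem:key} gives $\sum\tilde M_{ij}m(\Delta_{ij})\ge0$.

Let $\ell_i(y)=\log(\xi'(\chi_i-y)/\xi'(\chi_i))$. This function is $\delta$-Lipschitz and vanishes at $0$. The left-hand side of \eqref{eq:local} equals $\sum\tilde M_{ij}K_i(\Delta_{ij})$, where
\[
K_i(y)=e^y\Bigl\{\int_0^ye^{\ell_i(s)-\ell_i(y)/2}\,ds-a\cosh\frac{\ell_i(y)}2\Bigr\}.
\]
Since $K_i(0)=m(0)$, it suffices to prove that $K_i\ge m$ when $\delta$ is small. Choose $R\ge4$ with $e^R\ge\sup|m|$, and let $\delta\le1$.

Suppose that $y\le R$. For $s$ between $0$ and $y$, we have $|\ell_i(s)-\ell_i(y)/2|\le\delta|y|/2$. Hence
\begin{align*}
|K_i(y)-(y-a)e^y|&\le e^y\bigl\{|y|(e^{\delta|y|/2}-1)+2(\cosh(\delta y/2)-1)\bigr\}\\
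&\le\delta y^2e^{y+|y|/2}\le C_R\,\delta\,(y^2\wedge1).
\end{align*}
By \eqref{eq:gap}, $K_i(y)\ge m(y)$ if $C_R\delta\le c'$.

Suppose that $y>R$. Keeping only the intervals $[0,2]$ and $[y-2,y]$, we find
\[
\int_0^ye^{\ell_i(s)-\ell_i(y)/2}\,ds\ge2\cosh\frac{\ell_i(y)}2\int_0^2e^{-\delta s}\,ds\ge3\cosh\frac{\ell_i(y)}2
\]
for small $\delta$. Then $K_i(y)\ge e^R\ge m(y)$.
\end{proof}

We next introduce the cutoff functions. For $\eps>0$, let
\[
\Theta_\eps(x)=2\artanh\bigl(e^{-\eps}\tanh(x/2)\bigr),\qquad\text{so that}\qquad
\Theta_\eps'(x)=\frac1{\cosh\eps+\sinh\eps\cosh x}.
\]
This is the time-$\eps$ map of the equation $\dot x=-\sinh x$. It is odd and bounded, it is concave on $[0,\infty)$, and $0<\Theta_\eps'<1$. As $\eps\to0$, $\Theta_\eps(x)\to x$ for every $x\in[0,\infty]$.

\begin{lemma}\label{lem:chain}
Let $\Psi$ be a smooth function on $\R$ with $0<\Psi'<1$, let $\Phi=\Psi\circ\Theta_\eps$, and let $1<a<2$. There are $\lm_*$ and $P_0$, depending only on $a,\eps,\Psi,\nu$, such that
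\[
H(we^{-P\Phi(x)},w)\le H(w_0e^{-Px},w_0)+\lm_*\|w\|^2,\qquad\text{where }w_0=w\,\Phi'(x)^{a/2},
\]
for all $P\ge P_0$, $x\in\R^I$, and positive $w$.
\end{lemma}
\begin{proof}
By \eqref{eq:Dini}, $\nu$ is unbounded. Choose $\lm_*$ so that $n=\nu(\lm_*)$ satisfies $a<2-2/n$.

We join the identity to $\Phi$ by the increasing functions
\[
\Phi_\tau=\Theta_\tau\quad(0\le\tau\le\eps),\qquad
\Phi_{\eps+\tau}=\Psi_\tau\circ\Theta_\eps\quad(0\le\tau\le1),
\]
where $\Psi_\tau(y)=(1-\tau)y+\tau\Psi(y)$. For $\tau\ne\eps$, define $\xi_\tau$ on the interval $\Phi_\tau(\R)$ by $\partial_\tau\Phi_\tau=-\xi_\tau\circ\Phi_\tau$. On the first part of the path, $\xi_\tau=\sinh$. On the second,
\[
\xi_{\eps+\tau}'(\Psi_\tau(y))=\frac{1-\Psi'(y)}{\Psi_\tau'(y)}>0,
\]
where $y$ ranges over the bounded set $\Theta_\eps(\R)$. Hence $\xi_\tau'>0$ and $|\xi_\tau''|\le C\xi_\tau'$, with $C$ independent of $\tau$.

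Put $w_\tau=w_0\Phi_\tau'(x)^{-a/2}$ and $g_\tau=w_\tau e^{-P\Phi_\tau(x)}$. For this pair, $\chi=P\Phi_\tau(x)$. Let $\xi(y)=P\xi_\tau(y/P)$. Since $\partial_\tau\log\Phi_\tau'=-\xi_\tau'\circ\Phi_\tau$, the vectors in \eqref{eq:Hdot} are
\[
\omega=a\xi'(\chi),\qquad\sigma=\xi(\chi)+\tfrac a2\xi'(\chi).
\]
Also $|\xi''|\le(C/P)\xi'$. So, for $P\ge C/\delta(a,n)$, Lemma~\ref{lem:local} applied to $M^{\lm_*}$ shows that $H(g_\tau,w_\tau)-\lm_*\|w_\tau\|^2$ is non-increasing in $\tau$. Compare $\tau=0$ with $\tau=\eps+1$, where $w_\tau=w$.
\end{proof}

\subsection{The Lipschitz property of the limit}

Let $\rho=\sqrt{2U}$ and, for $N>0$, let $\psi_N=N\tanh(\rho/N)$.

\begin{prop}\label{prop:lip}
For $k\ge\lm_0$, we have $\Lambda(k\psi_N)\le Q_k(k^2/2+2k)$. In particular, $\psi_N\in\D_0$.
\end{prop}
\begin{proof}
Fix $0<r<2/k^2$, $\eps>0$, and $1<a<2$. For $x\ge0$, put
\[
\Psi(x)=kN\tanh\bigl(\sqrt{2r(x+1)}/N\bigr).
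\]
Then $0<\Psi'(x)\le k\sqrt{r/(2(x+1))}<1$. Extend $\Psi$ smoothly to $\R$ with $0<\Psi'<1$, and let $\Phi=\Psi\circ\Theta_\eps$. For $x\ge0$, concavity gives $x\Theta_\eps'(x)^2\le\Theta_\eps(x)$. Therefore
\begin{equation}\label{eq:slope}
x\Phi'(x)^2\le k^2r/2,\qquad x\ge0 .
\end{equation}
The functions $\Phi$, $\Phi'$, and $(\log\Phi')'$ are bounded, and $\Phi'$ decays exponentially. Define
\[
Y_P(x)=Px-\Phi(x)-\frac a2\log\Phi'(x),\qquad
\Xi_P(x)=\int_0^xe^{2\Phi}(\Phi')^aY_P'\,dy .
\]
Then $|Y_P'-P|$ is bounded independently of $P$. So, for large $P$, $Y_P$ is an increasing homeomorphism of $[-\infty,\infty]$. The function $\Xi_P$ is bounded and continuous on $[-\infty,\infty]$, and $\Xi_P(x)/P\to\int_0^xe^{2\Phi}(\Phi')^a\,dy$ uniformly as $P\to\infty$.

\smallskip
\emph{Step 1: an inequality in finite models.} Let $u$ be a positive solution and $v$ a positive vector. Put
\begin{equation}\label{eq:xs}
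x_s=Y_P^{-1}\bigl(\log(v/u(s))\bigr),
\end{equation}
and let $w=ve^{\Phi(x_s)}$ and $w_0=w\Phi'(x_s)^{a/2}$. By the choice of $Y_P$,
\[
we^{-\Phi(x_s)}=v,\qquad w_0e^{-Px_s}=u(s).
\]
Combine Lemma~\ref{lem:scale}, for $\phi=\Phi(x_s)$, with Lemma~\ref{lem:chain}. For large $P$ this gives
\[
H(v,w)-c_P\|w\|^2\le\eta_k(P)H(u(s),w_0),\qquad c_P=2kQ_k+\eta_k(P)\lm_* .
\]
The left-hand side is $(F(v)-c_Pv,\,ve^{2\Phi(x_s)})$. Since $V(u(s))=(\log u)'(s)=-Y_P'(x_s)\,\partial_sx_s$, we also have
\[
H(u(s),w_0)=-\frac d{ds}\int_Ev^2\,\Xi_P(x_s)\,d\mu .
\]
Thus, for $0<s_1<s_2$,
\begin{equation}\label{eq:integrated}
\int_{s_1}^{s_2}\bigl(F(v)-c_Pv,\,ve^{2\Phi(x_s)}\bigr)\,ds
\le\eta_k(P)\int_Ev^2\bigl\{\Xi_P(x_{s_1})-\Xi_P(x_{s_2})\bigr\}\,d\mu .
\end{equation}

\emph{Step 2: passage to $\{T_t\}$.} Let $\varphi$ be a continuous real function on $[-\infty,\infty]$. The map $(v,u)\mapsto v\,\varphi(\log(v/u))$, defined as $0$ when $v=0$, is continuous on $[0,\infty)^2$ and bounded in modulus by a multiple of $v$. So it induces a continuous map $L^2_+\times L^2_+\to L^2$. By Lemma~\ref{lem:model} and bounded convergence in $s$, \eqref{eq:integrated} therefore holds for every $v\in\Dom_+$, with $\cL v$ in place of $F(v)$. Here $x_s$ is defined on $\{v>0\}$ by \eqref{eq:xs} with $u(s)=T_sf$.

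\smallskip
\emph{Step 3: the limit $P\to\infty$.} For each $\tau>0$, Proposition~\ref{prop:exist} gives
\[
\frac{Y_P(x_{\tau/P})}P=\frac{\log v}P+\frac{U_{\tau/P}}\tau\longrightarrow\frac U\tau\quad\text{a.e.\ on }\{v>0\}.
\]
As $|Y_P(x)-Px|\le C(1+|x|)$, it follows that $x_{\tau/P}\to U/\tau$ a.e.\ on $\{v>0\}$. Take $s_1=r/P$ and $s_2=r'/P$ with $r'>r$, multiply \eqref{eq:integrated} by $P$, and let $P\to\infty$. Since $P^2\eta_k(P)\to Q_k$, dominated convergence yields
\[
\int_r^{r'}\bigl(\cL v-2kQ_kv,\,ve^{2\Phi(U/\tau)}\bigr)\,d\tau
\le Q_k\int_Ev^2\int_{U/r'}^{U/r}e^{2\Phi}(\Phi')^a\,dy\,d\mu .
\]
The inner integral is zero where $U\in\{0,\infty\}$. Now let $a\uparrow2$. By \eqref{eq:slope}, the inner integral with $a=2$ is at most $e^{2\Phi(U/r)}(k^2r/2)\log(r'/r)$. Divide by $r'-r$ and let $r'\downarrow r$. As $v\in\Dom_+$ is arbitrary, we conclude that
\[
\Lambda\bigl(\Phi(U/r)\bigr)\le Q_k(k^2/2+2k).
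\]
As $\eps\to0$, $\Phi(U/r)$ converges boundedly to $kN\tanh(\sqrt{2U+2r}/N)$. As $r\to0$, the latter converges boundedly to $k\psi_N$. The lower semicontinuity of $\Lambda$ completes the proof.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We record two bounds. Let $\psi\in\D_0$ satisfy $\psi\le0$ on $B$, and let $c>0$. Applying \eqref{eq:davies} to $k\psi$ with $k=c/t$ gives
\begin{equation}\label{eq:up}
\varlimsup_{t\to0}t\log\|\bone_{\{\psi\ge c\}}T_tf\|\le\varlimsup_{t\to0}\bigl\{-c^2+t^2\Lambda(c\psi/t)\bigr\}\le-\frac{c^2}2 .
\end{equation}
Next let $g\in L^2_+\setminus\{0\}$ and $c>\essinf_{\{g>0\}}\rho$. On $\{\rho<c\}$ we have $e^{c^2/(2t)}T_tf\to\infty$ a.e. By Fatou's lemma, $e^{c^2/(2t)}(g,T_tf)\to\infty$. Hence
\begin{equation}\label{eq:low}
\varliminf_{t\to0}t\log(g,T_tf)\ge-\frac12\Bigl(\essinf_{\{g>0\}}\rho\Bigr)^2 .
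\end{equation}

Apply \eqref{eq:up} and \eqref{eq:low} with $g$ the indicator of any subset of $\{\psi\ge c\}$ of positive finite measure. This shows that $\rho\ge c$ a.e.\ on $\{\psi\ge c\}$. Letting $c$ range over the positive rationals, we get $\psi\le\rho$ a.e. Consequently $\sd_B\le\rho$ and $\sd(A,B)\le\essinf_A\rho$.

Conversely, $\psi_N\in\D_0$ by Proposition~\ref{prop:lip}, $\psi_N=0$ on $B$, and $N\tanh(y/N)\uparrow y$ as $N\to\infty$ for every $y\in[0,\infty]$. Therefore
\[
\sd_B=\rho,\qquad\sd(A,B)=\essinf_A\rho .
\]
Proposition~\ref{prop:exist} now gives \eqref{eq:ae} and the description of $\{T_tf>0\}$. The lower bound in \eqref{eq:int} is \eqref{eq:low}. The upper bound is trivial if $\sd(A,B)=0$. Otherwise it follows from \eqref{eq:up}, because for $0<c<\sd(A,B)$ we have $\psi_N\ge c$ a.e.\ on $A$ when $N$ is large.
\end{proof}

\section{Proof of the remaining theorems and examples}

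We first express $\Lambda$ in terms of the energy when $\{T_t\}$ is a gradient flow. Let $\cE\colon L^2\to[0,\infty]$ be convex, lower semicontinuous, and finite on a dense set. Suppose that $\cE(0)=0$ and
\begin{equation}\label{eq:form}
\cE(cf)=c^2\cE(f)\quad(c>0),\qquad\cE(f\vee g)+\cE(f\wedge g)\le\cE(f)+\cE(g).
\end{equation}
Then $\cA=\frac12\partial\cE$ satisfies Assumption~\ref{as:1}. Here (A.3) follows from the second condition in \eqref{eq:form}; see \cite{Ba,CG}. The operators $\cA+\lm$, $\lm\ge0$, are $n$-cyclically monotone for every $n$. So Theorem~\ref{th:harnack} applies with $\beta=1$, and (B) holds. Write $\cE_\lm=\cE+\lm\|\cdot\|^2$. The next lemma is a variant of the invariance criteria in \cite{Br,Ba}.

\begin{lemma}\label{lem:energy}
Let $\psi\in L^\infty(\mu)$ and $\lm\ge0$. Then $\Lambda(\psi)\le\lm$ if and only if
\begin{equation}\label{eq:energy}
\cE_\lm\Bigl(\frac v{1+\delta e^{2\psi}}\Bigr)\le\cE_\lm(v)\qquad\text{for all $\delta>0$ and $v\in L^2_+$}.
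\end{equation}
\end{lemma}
\begin{proof}
Put $v_\delta=v/(1+\delta e^{2\psi})$. If \eqref{eq:energy} holds and $v\in\Dom_+$, then
\[
2(\cL v,v-v_\delta)\le\cE(v_\delta)-\cE(v)\le\lm\bigl(\|v\|^2-\|v_\delta\|^2\bigr).
\]
Dividing by $2\delta$ and letting $\delta\to0$ gives $\Lambda(\psi)\le\lm$.

Conversely, let $\Lambda(\psi)\le\lm$, $\cE(v)<\infty$, and $S_t=e^{-\lm t}T_t$. The function $v_\delta$ minimizes $y\mapsto\|y-v\|^2+\delta\|e^\psi y\|^2$. By \eqref{eq:davies}, $\|e^\psi S_tv_\delta\|\le\|e^\psi v_\delta\|$. Hence $\|S_tv_\delta-v\|\ge\|v_\delta-v\|$. Since $S_t$ is the gradient flow of $\cE_\lm/2$, the evolution variational inequality gives
\[
0\le\|S_tv_\delta-v\|^2-\|v_\delta-v\|^2\le t\{\cE_\lm(v)-\cE_\lm(S_tv_\delta)\}.
\]
Let $t\to0$ and use lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mms}]
The Cheeger energy is convex, lower semicontinuous, and densely finite. It satisfies \eqref{eq:form} by the locality of $|Df|$; see \cite{AGS}. It remains to identify $\D_0$. We use the differential $f\mapsto Df$ of \cite[Section~2.2]{G}. It is linear, obeys the Leibniz and chain rules, and has pointwise norm $|Df|$. For $\psi\in L^\infty(\mu)$ and $k,\delta>0$, put $\theta=1/(1+\delta e^{2k\psi})$.

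Suppose that $\psi$ belongs to the right-hand side of \eqref{eq:D0}. Then $|D\theta|\le2k\theta(1-\theta)$. For $0\le v\in W^{1,2}$ we have $\theta v\in W^{1,2}$, and by the Cauchy--Schwarz inequality,
\[
|D(\theta v)|^2\le\bigl(\theta|Dv|+2k\theta(1-\theta)v\bigr)^2
\le|Dv|^2+\frac{4k^2\theta^2(1-\theta)^2}{1-\theta^2}v^2
\le|Dv|^2+k^2(1-\theta^2)v^2 .
\]
Lemma~\ref{lem:energy} gives $\Lambda(k\psi)\le k^2/2$, so $\psi\in\D_0$.

Conversely, let $\psi\in\D_0$, and take $k$ so large that $\lm=\Lambda(k\psi)\vee0$ is finite. Apply \eqref{eq:energy}, for $k\psi$, to nonnegative Lipschitz functions $v$ with bounded support. This shows that $\theta\in W^{1,2}_\loc$. Since $\theta$ takes values in a compact subinterval of $(0,1)$, we get $\psi\in W^{1,2}_\loc$.

Now let $\zeta\ge0$ be Lipschitz with bounded support. Put $v=\zeta e^{-k\psi}$ and $X=D\zeta-k\zeta D\psi$. Then
\[
e^{k\psi}Dv=X,\qquad e^{k\psi}D(\theta v)=\theta\{(3-2\theta)X-2(1-\theta)D\zeta\}.
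\]
The triangle inequality gives
\[
e^{k\psi}|D(\theta v)|\ge|X|+(1-\theta)\{(2\theta-1)|X|-2\theta|D\zeta|\}.
\]
Using $y^2-|X|^2\ge2|X|(y-|X|)$ and \eqref{eq:energy}, we obtain
\[
\int_Ee^{-2k\psi}(1-\theta)|X|\{(2\theta-1)|X|-2\theta|D\zeta|\}\,d\mu
\le\cE(\theta v)-\cE(v)\le\lm\int_E(1-\theta^2)v^2\,d\mu .
\]
As $\delta\to0$, $(1-\theta)/\delta\to e^{2k\psi}$ uniformly. Hence
\[
\int_E\bigl(|X|^2-2|X||D\zeta|\bigr)\,d\mu\le2\lm\int_E\zeta^2\,d\mu .
\]
Divide by $k^2$ and let $k\to\infty$ to get $\int_E\zeta^2|D\psi|^2\,d\mu\le\int_E\zeta^2\,d\mu$. As $\zeta$ is arbitrary, $|D\psi|\le1$ a.e. This proves \eqref{eq:D0}.

For the last assertion, note that $\dist(\cdot,B)\wedge N\in\D_0$, so $\sd_B\ge\dist(\cdot,B)$. If $0\le\psi\in\D_0$ and $x_0\in E$, then $\psi\wedge(R-\dist(x_0,\cdot))^+$ belongs to $W^{1,2}$ and has gradient at most $1$. Letting $R\to\infty$ shows that every element of $\D_0$ has a $1$-Lipschitz version. If such a version is nonpositive a.e.\ on the open set $B$, then it is nonpositive everywhere on $B$, and so it is at most $\dist(\cdot,B)$. Thus $\sd_B=\dist(\cdot,B)$. For open $A$ it follows that $\sd(A,B)=\essinf_A\sd_B=\dist(A,B)$.
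\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
The idea is that compensated small negative jumps speed up the motion to the right on one time scale, but not on much shorter ones.

Given $a\ge1$, the divergence of the integral allows us to choose $b>a$ so that
\[
\pi_a(dr)=\bone_{[a,b]}(r)\frac{dr}{Cr\,\nu(r^2)}
\]
is a probability measure. Since
\[
\frac{q^2r}{r+q}=r^2\int_0^\infty(e^{-qy}-1+qy)\,re^{-ry}\,dy,
\]
there is a L\'evy process $X^a$ on $\R$ with $\mathbb E[e^{qX^a_t}]=e^{tG_a(q)}$ for $\re q\ge0$, where
\[
G_a(q)=\frac{q^2}2\Bigl(1+\int\frac r{r+q}\,\pi_a(dr)\Bigr).
\]
Its generator $\cL^a$ is the Fourier multiplier $G_a(\ii p)$. We have $-\re G_a(\ii p)\ge p^2/2$. For $\lm\ge1$, splitting the integral at $r=\sqrt\lm$ and using \eqref{eq:reg} gives
\begin{align*}
|\im G_a(\ii p)|&=\frac{p^2}2\int\frac{r|p|}{r^2+p^2}\,\pi_a(dr)
\le\frac{|p|}{2\nu(\lm)}\int_0^{\sqrt\lm}\frac{\lm^{1/4}}{\sqrt r}\,dr+\frac{\pi p^2}{4\nu(\lm)}\\
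&=\frac{|p|\sqrt\lm+\pi p^2/4}{\nu(\lm)}\le\frac\pi{\nu(\lm)}\Bigl(\lm+\frac{p^2}2\Bigr).
\end{align*}
So the numerical range of $\lm-\cL^a$ lies in $\Sigma_{\pi/\nu(\lm)}$.

Let $A_0=[-1,0]$, $B_0=[1,2]$, and $R^a_t=\int_{A_0}\mathbb P(x+X^a_t\in B_0)\,dx$. As $a\to\infty$, we have $G_a(\ii p)\to-p^2$. Hence $R^a_t$ converges to the corresponding quantity $R_t$ for Brownian motion with variance $2t$. This quantity satisfies $t\log R_t\to-1/4$ as $t\to0$.

Put $s_0=1$. For $j=1,2,\dots$, make the following choices in order.
\begin{itemize}
\item Let $w_j=2^{-j}e^{-1/s_{j-1}}$.
\item Take $t_j\in(0,1/j]$ with $t_j\log(1/w_j)\le1/j$.
\item Take $a_j$ with $R^{a_j}_{t_j}\ge R_{t_j}/2$, and let $b_j$ be the corresponding right endpoint.
\item Take $s_j\in(0,s_{j-1})$ with $s_j\max_{i\le j}b_i\le1/j$.
\end{itemize}
On $E=\R\times\N$, with $\mu=dx\otimes\sum_iw_i\delta_i$, define
\[
\cL f(x,i)=\cL^{a_i}f(\cdot,i)(x)+\sum_lw_l\{f(x,l)-f(x,i)\}.
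\]
The second term is a bounded, symmetric, nonpositive operator. So $\cA=-\cL$ satisfies Assumption~\ref{as:1}, and $\cA+\lm$ is $\nu(\lm)$-cyclically monotone by Lemma~\ref{lem:asplund}. In the associated Markov process, the label jumps to $l$ at rate $w_l$, and the position moves like $X^{a_i}$ while the label is $i$. Let $A=A_0\times\N$ and $B=B_0\times\N$.

The paths whose label stays equal to $j$ give $P_{t_j}(A,B)\ge w_je^{-t_j}R_{t_j}/2$. Therefore $\varliminf_jt_j\log P_{t_j}(A,B)\ge-1/4$.

Now consider the time $s=s_j$. The paths that carry a label larger than $j$ at some time in $[0,s]$ contribute at most $2\sum_{l>j}w_l\le2e^{-1/s}$ to $P_s(A,B)$. For $i\le j$ we have $G_{a_i}(1/s)\le(1+1/j)/(2s^2)$. Condition on a label path that stays in $\{1,\dots,j\}$. By the exponential Chebyshev inequality, the displacement is then at least $1$ with probability at most $\exp(-(1-1/j)/(2s))$. Hence $\varlimsup_js_j\log P_{s_j}(A,B)\le-1/2$.
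\end{proof}

We close with two examples.

\begin{example}\label{ex:jump}
Let $j\ge0$ be a measurable kernel on $\R^d\times\R^d$, not necessarily symmetric, such that $Kf(x)=\int j(x,y)f(y)\,dy$ is bounded on $L^2(\R^d)$. Let $\cL=\frac12\Delta+K-\|K\|$. Then (B) holds, by Remark~\ref{rem:linear}(i) with $\eps(\lm)=O(1/\lm)$.

Since $K$ preserves positivity, $\Lambda(\psi)+\|K\|$ is at least the constant $\Lambda(\psi)$ of $\frac12\Delta$. By Theorem~\ref{th:mms}, every $\psi\in\D_0$ is therefore $1$-Lipschitz. For bounded Lipschitz $\psi$, the substitution $v=\zeta e^{-k\psi}$ shows that $\Lambda(k\psi)+\|K\|$ is the supremum of
\[
\frac12\int\bigl(k^2\zeta^2|\nabla\psi|^2-|\nabla\zeta|^2\bigr)\,dx+\iint e^{k(\psi(x)-\psi(y))}\zeta(x)\zeta(y)j(x,y)\,dx\,dy
\]
over $0\le\zeta\in H^1(\R^d)$ with $\|\zeta\|=1$. Thus $\D_0$ consists of the bounded $1$-Lipschitz functions such that $\psi(x)\le\psi(y)$ for a.e.\ $(x,y)$ with $j(x,y)>0$. In other words, jumps cost nothing, but only in the directions in which they can occur.

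For instance, let $d=1$ and $j(x,y)=e^{x-y}\bone_{\{y>x\}}$. Then $\sd([1,2],[-1,0])=1$ and $\sd([-1,0],[1,2])=0$. The distance of the symmetric part of $\cL$ vanishes identically. So, in contrast with the setting of \cite{HM}, the limit \eqref{eq:V} is not determined by the symmetric part, even when the antisymmetric part is bounded.
\end{example}

\begin{example}\label{ex:stable}
Let $T_tf(x)=\mathbb E[f(x+X_t)]$ on $\R$, where $X$ is the stable process without positive jumps such that $\mathbb E[e^{qX_t}]=\exp(tq^{2-2/n})$ for $q\ge0$. The symbol of $\cA$ has argument $\pm\pi/n$, so $\cA$ is $n$-cyclically monotone. With $\beta=n/(n-2)$ and some $c>0$,
\[
0<P_t([-1,0],[1,2])\le\inf_{q>0}\exp(-q+tq^{2-2/n})=\exp(-ct^{-\beta}).
\]
Letting $s\to0$ shows that $\beta$ cannot be decreased in \eqref{eq:scalar} for $s<t$.

For the stable subordinator with $\mathbb E[e^{-qX_t}]=\exp(-tq^{2/n})$, the symbol again has argument $\pm\pi/n$, and
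\[
0<P_t([0,1],[0,1])\le\inf_{q>0}\exp(q-tq^{2/n})=\exp(-ct^{\beta}).
\]
Letting $s\to\infty$ shows that $\beta$ cannot be decreased for $s>t$ either.
\end{example}

\end{document}
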